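\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\CatSpec}{CatSpec}
\DeclareMathOperator{\DecSpec}{DecSpec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rng}{rng}

\title{Bazhenov's Problem and Degrees of Decidable Categoricity}
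\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C57, 03D45, 03D28}

\begin{document}

\begin{abstract}
A great deal is now known about the Turing degrees which measure the difficulty
of finding isomorphisms between the computable copies of a structure. Less is
known when only decidable copies are allowed. Every degree of decidable
categoricity is a degree of categoricity. Bazhenov asked whether the converse
holds, conjectured that it does above $\zero^{(\omega)}$, and asked what happens
for d.c.e.\ degrees. We show that the converse is false, and that it already
fails for a low d.c.e.\ degree. We also prove the conjecture, with $\zero'''$ in
place of $\zero^{(\omega)}$. In fact, the part of any categoricity spectrum lying
above $\zero'''$ is a decidable categoricity spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Remarks}

The paper has two halves, which can be read independently once the problem has
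been stated in Section~\ref{sec:problem}. The first half proves Bazhenov's
conjecture, and it is built from two known devices. One is a tree of affine
spaces whose origins carry temporary labels. This is due to Turetsky \cite{Tur}
and was used by Csima and Rossegger \cite{CR} to study strong degrees of
categoricity. The other hides $\Sigma^0_2$ relations from first order logic in
the manner of Marker \cite{Mar}; compare Harrison-Trainor \cite{HT}. The
conjecture concerns all degrees of categoricity, strong or not. We therefore need
a form of Turetsky's construction which codes infinitely many trees without
demanding their paths uniformly, and we give it in full.

The second half gives the counterexample. Its main lemma extends an argument of
Nurtazin \cite{Nur} and uses Robinson's guessing method for low c.e.\ sets. The
d.c.e.\ set is built by restoring old computations, as in Cooper's construction
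of a properly d.c.e.\ degree \cite{Coo}.

\subsection{Notation \& Background}

We follow \cite{Soa} for computability theory. A tree is a nonempty subset of
$\omega^{<\omega}$ closed under initial segments, and paths are infinite. We write
$|\sigma|$ for the length of a string, $\sigma^-$ for the result of deleting its
last entry and $\varnothing$ for the empty string. For a binary string $\gamma$
and a set $X$, the notation $\gamma\prec X$ means that $\gamma$ is an initial
segment of the characteristic function of $X$. A set is d.c.e.\ if it is the
difference of two c.e.\ sets.

Languages are computable and structures are countably infinite. Copies have
domain $\omega$, or an infinite computable set which we identify with $\omega$. A
copy is \emph{computable} if its atomic diagram is computable and
\emph{decidable} if its elementary diagram is computable.

For computable $\cA$, the \emph{categoricity spectrum} $\CatSpec(\cA)$ is the set
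of degrees which compute an isomorphism from $\cA$ onto each of its computable
copies. For decidable $\cB$, the \emph{decidable categoricity spectrum}
$\DecSpec(\cB)$ is defined in the same way using decidable copies. No uniformity
is required in either case. A \emph{degree of categoricity} \cite{FKM} is the
least element of some $\CatSpec(\cA)$, and a \emph{degree of decidable
categoricity} \cite{Gon} is the least element of some $\DecSpec(\cB)$. The latter
is also called a degree of autostability relative to strong constructivizations.

\section{Bazhenov's Problem}\label{sec:problem}

If we add to a decidable structure a relation symbol for each formula, its
decidable copies become the computable copies of the expansion. So every
decidable categoricity spectrum is a categoricity spectrum. The following problem
appears in \cite[Section 7]{Open}.

\begin{problem}[Bazhenov]\label{prob}
Is every degree of categoricity a degree of decidable categoricity? It is
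conjectured that this is so for degrees above $\zero^{(\alpha)}$ when the
computable ordinal $\alpha$ is large enough, for instance when $\alpha=\omega$.
What happens for d.c.e.\ degrees?
\end{problem}

Fokina, Kalimullin and Miller \cite{FKM} proved that every d.c.e.\ degree is a
degree of categoricity, and Csima and Ng \cite{CN} extended this to every
$\Delta^0_2$ degree. Csima and Rossegger \cite{CR} obtained every degree above
$\zero''$ which is the least degree of a path through some computable tree. On
the decidable side Goncharov \cite{Gon} obtained the c.e.\ degrees, and Bazhenov
\cite{Baz} obtained the degrees c.e.\ in and above $\zero^{(\alpha)}$ for
computable successor ordinals $\alpha$. We prove the following.

\begin{theorem}\label{thm:high}
For every computable structure $\cA$ there is a decidable structure $\cB$ with
\[
\DecSpec(\cB)=\{\xx\in\CatSpec(\cA):\xx\geq\zero'''\}.
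\]
\end{theorem}

\begin{theorem}\label{thm:low}
There are a low d.c.e.\ set $D$ and a c.e.\ set $C<_T D$ such that every decidable
categoricity spectrum containing $\deg D$ also contains $\deg C$.
\end{theorem}

\begin{corollary}\label{cor:answer}
Every degree of categoricity $\dd\geq\zero'''$ is a degree of decidable
categoricity. There is a low d.c.e.\ degree of categoricity which is not a degree
of decidable categoricity.
\end{corollary}

\begin{proof}
If $\dd\geq\zero'''$ is least in $\CatSpec(\cA)$, then Theorem~\ref{thm:high}
gives $\DecSpec(\cB)=\CatSpec(\cA)$. The degree of the set $D$ in
Theorem~\ref{thm:low} is a degree of categoricity by \cite{FKM}, and it is not
least in any decidable categoricity spectrum.
\end{proof}

\subsection{Sketch of the arguments}

Even in a decidable structure, the statement that a given nonprincipal type is
realized over a given tuple can be an arbitrary $\Sigma^0_2$ fact. This lets us
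trade decidable copies for presentations whose relations are c.e.\ in $\zero'$.
We cannot simply apply this to $\cA$, because $\cA$ may have such presentations
which are much worse than any of its computable copies. Instead we record the
isomorphisms between computable copies of $\cA$ as paths through trees. We then
build a new structure whose automorphisms code those paths and whose
presentations are all isomorphic by way of $\zero'''$. Naming one element forces
an isomorphism to find paths, but any one presentation asks for only finitely
many of them.

For the counterexample, the key fact is that a finite map between decidable
structures which fails to be elementary is seen to fail in finite time. A
d.c.e.\ set can take advantage of this by returning to an old configuration which
computed such a map. So if $D$ computes an isomorphism, all the old
configurations still available to it give elementary maps, and the weaker oracle
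$C$ can list those configurations. The resulting maps need not cohere. However,
having such a list for \emph{every} decidable copy turns out to be enough to
compute complete formulas, and hence isomorphisms.

\section{Spectra Above $\zero'''$}

\begin{theorem}\label{thm:trees}
For every uniformly computable sequence of trees $(T_j)_{j\in\omega}$ there is a
decidable structure $\cB$ such that $\DecSpec(\cB)$ consists of exactly those
$\xx\geq\zero'''$ which compute a path through each $T_j$ that has one.
\end{theorem}

\subsection{Preliminaries}

\begin{definition}
A \emph{$\Sigma^0_2$ presentation} of a relational structure is a copy whose
relations are uniformly $\Sigma^0_2$.
\end{definition}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:hide}
Suppose $\cS$ has a $\Sigma^0_2$ presentation. Then there is a decidable
structure $\cH(\cS)$ such that $\xx\in\DecSpec(\cH(\cS))$ if and only if
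$\xx\geq\zero'$ and $\xx$ computes an isomorphism between any two $\Sigma^0_2$
presentations of $\cS$.
\end{lemma}

The set $\emptyset'''$ is a $\Pi^0_2$ singleton \cite[Chapter II]{Sac}. Adjoining
least witnesses to it gives a computable tree with a unique path, and this path
has degree $\zero'''$. We add this tree to the sequence $(T_j)$, which does not
change the set of degrees described in Theorem~\ref{thm:trees}. Now put
\[
T=\{\varnothing\}\cup\{\langle j\rangle\cat\sigma: j\in\omega,\ \sigma\in T_j\}.
\]
List $T$ computably and without repetition as $\sigma_0,\sigma_1,\dots$, with each
string following its proper initial segments.

Our priority tree has the set of outcomes
\[
\Lambda=\{\mathsf{w}\}\cup\{(k,i):k\in\omega,\ i\in\omega\cup\{\infty\}\},
\]
and a \emph{node} is a member of $\Lambda^{<\omega}$. Fix a computable bijection
$\rho\mapsto\code{\rho}$ from the nodes onto $\omega$. Each node of length $m$
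serves as a version of $\sigma_m$. For $\rho\neq\varnothing$ let
$\rho^*=\rho\res m$, where $\sigma_m=\sigma_{|\rho|}^-$, and let
$\Ch(\mu)=\{\rho\neq\varnothing:\rho^*=\mu\}$. Thus $\rho^*$ is a proper initial
segment of $\rho$, though usually not the longest one.

\subsection{The Desired Structure}

Given a function $n\colon\Lambda^{<\omega}\to\omega\cup\{\infty\}$, define a
structure $\cS_n$ as follows. Its elements are the pairs $(\mu,a)$, where $\mu$ is
a node and $a$ is a finite subset of $\Ch(\mu)$. Write $0_\mu$ for
$(\mu,\emptyset)$. The relations are these.
\begin{itemize}
\item For each node $\mu$, a unary relation $F_\mu$ holds of the pairs with first
coordinate $\mu$.
\item $Q((\mu,a),(\rho,b))$ holds if and only if $\rho\in\Ch(\mu)$ and
\[
\rho\in a\iff |b|\text{ is odd}.
\]
The relation $\overline{Q}$ is the complement of $Q$.
\item For each $\ell\in\omega$ there is a unary relation $L_\ell$, the
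\emph{label} $\ell$. The element $0_\mu$ has the labels $\ell\leq n(\mu)+1$. Every
other element of $F_\mu$ has the labels $\ell<n(\mu)$.
\end{itemize}

Call $\mu$ \emph{live} if $n(\mu)=\infty$ and \emph{frozen} otherwise. If $\mu$ is
live then every element of $F_\mu$ has every label. If $\mu$ is frozen then
$0_\mu$ is the only element of $F_\mu$ with the label $n(\mu)$.

\begin{definition}\label{def:suitable}
Say that $n$ is \emph{suitable} if the following hold.
\begin{enumerate}
\item\label{s:approx} The relation $\ell<n(\mu)$ is c.e.\ in $\zero'$.
\item\label{s:path} The live nodes are exactly the finite initial segments of a
single member of $\Lambda^\omega$.
\item\label{s:copy} For every $\Sigma^0_2$ presentation $\cM$ of $\cS_n$ there are
a live node $\eta\neq\varnothing$ and a $\zero'$-computable map
$\rho\mapsto u_\rho\in F_\rho^{\cM}$, defined on all nodes, such that for every
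$\rho\supseteq\eta$:
\begin{enumerate}
\item[(a)] $\cM\models Q(u_{\rho^*},u_\rho)$;
\item[(b)] if $\rho$ is frozen then $u_\rho$ has the label $n(\rho)$.
\end{enumerate}
\end{enumerate}
\end{definition}

Throughout this subsection $n$ is suitable and $\cS=\cS_n$. By \eqref{s:approx},
$\cS$ is itself a $\Sigma^0_2$ presentation and $\zero'''$ computes the set of
live nodes.

Call a family $b=(b_\mu)$ of finite sets $b_\mu\subseteq\Ch(\mu)$ a
\emph{section} if $b_\mu=\emptyset$ for every frozen $\mu$ and
\begin{equation}\label{eq:section}
\rho\in b_{\rho^*}\iff|b_\rho|\text{ is odd}\qquad\text{for all }\rho\neq\varnothing.
\end{equation}
If $b$ is a section, then $t_b(\mu,a)=(\mu,a\mathbin{\triangle}b_\mu)$ is an
automorphism of $\cS$. It preserves $Q$ by \eqref{eq:section}, and it preserves
labels because it moves elements of $F_\mu$ only when $\mu$ is live. Conversely,
if $g$ is an automorphism and $g(0_\mu)=(\mu,b_\mu)$, then $b$ is a section. This
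is because $Q(0_{\rho^*},0_\rho)$ always holds and $g$ must fix $0_\mu$ when $\mu$
is frozen.

Let $\rho_j$ be the live node with $\sigma_{|\rho_j|}=\langle j\rangle$. For a
finite set $J\subseteq\omega$ let $c_J=(\varnothing,\{\rho_j:j\in J\})$.

\begin{lemma}\label{lem:orbit}
Every automorphism $g$ of $\cS$ sends $0_\varnothing$ to some $c_J$ and computes a
path through $T_j$ for each $j\in J$. Conversely, if $J$ is finite and
$\xx\geq\zero'''$ computes a path through $T_j$ for each $j\in J$, then $\xx$
computes an automorphism sending $0_\varnothing$ to $c_J$.
\end{lemma}

\begin{proof}
Let $b$ be the section given by $g$, so that $b\leq_T g$. Suppose
$\mu_1\in b_\varnothing$. Then $b_{\mu_1}\neq\emptyset$ by \eqref{eq:section}, so
$\mu_1$ is live and equals some $\rho_j$. Having found $\mu_k$ with
$b_{\mu_k}\neq\emptyset$, let $\mu_{k+1}$ be the member of $b_{\mu_k}$ with least
code. Again $b_{\mu_{k+1}}\neq\emptyset$. The strings $\sigma_{|\mu_k|}$ form a
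$g$-computable path through $T$ beginning with $j$.

For the converse, let $f\leq_T\xx$ be a path through $T$ beginning with $j$, and
let $\mu_k$ be the live node with $\sigma_{|\mu_k|}=f\res k$. Then
$\mu_{k+1}^*=\mu_k$. Put $b_{\mu_k}=\{\mu_{k+1}\}$, and $b_\mu=\emptyset$ for all
other $\mu$. This is an $\xx$-computable section with $b_\varnothing=\{\rho_j\}$.
Compose the automorphisms $t_b$ obtained in this way for the finitely many
$j\in J$.
\end{proof}

\begin{lemma}\label{lem:cat}
For every $\Sigma^0_2$ presentation $\cM$ of $\cS$ there is a
$\zero'''$-computable isomorphism from $\cS$ onto $\cM$.
\end{lemma}

\begin{proof}
Take $\eta$ and $(u_\rho)$ from Definition~\ref{def:suitable}, and fix any
isomorphism $\pi\colon\cS\to\cM$. Write $u_\rho=\pi(\rho,a_\rho)$. We define a
section $b$ in three steps.
\begin{itemize}
\item If $\rho\supseteq\eta$, let $b_\rho=a_\rho$. By (b) this is empty when
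$\rho$ is frozen.
\item If $\rho$ is incomparable with $\eta$, and so is frozen, let
$b_\rho=\emptyset$.
\item For the nodes $\mu\subsetneq\eta$, taken in order of decreasing length, let
\[
b_\mu=\{\rho\in\Ch(\mu):|b_\rho|\text{ is odd}\}.
\]
\end{itemize}
Each set in the last step is finite. Indeed it has no member incomparable with
$\eta$, it has only finitely many members $\rho\subsetneq\eta$, and by (a) its
members $\rho\supseteq\eta$ all lie in $a_\mu$.

Condition \eqref{eq:section} holds by definition if $\rho^*\subsetneq\eta$, and by
(a) if $\rho^*\supseteq\eta$. Otherwise both $\rho^*$ and $\rho$ are incomparable
with $\eta$, and both sides of \eqref{eq:section} are false. So $b$ is a section
and $\pi'=\pi\circ t_b$ is an isomorphism.

The map $\rho\mapsto\pi'(0_\rho)$ is computable in $\zero''$. For
$\rho\supseteq\eta$ its value is $u_\rho$. For $\rho$ incomparable with $\eta$ we
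know that $n(\rho)$ is finite, so $\zero''$ can compute $n(\rho)$ and find the
unique element of $F_\rho^{\cM}$ with that label. Only finitely many nodes remain.

Finally, $\pi'(\mu,a)$ is the unique $x\in F_\mu^{\cM}$ such that for all
$\rho\in\Ch(\mu)$,
\[
\cM\models Q(x,\pi'(0_\rho))\iff\rho\notin a.
\]
The relation $Q^{\cM}$ is computable in $\zero'$ because its complement is named.
The relations $F_\mu^{\cM}$ are uniformly computable in $\zero'$ because they
partition the domain. So the condition on $x$ is $\Pi^0_1$ in $\zero''$, and
$\zero'''$ computes $\pi'$.
\end{proof}

\subsection{The Construction}

\begin{lemma}\label{lem:suitable}
There is a suitable function.
\end{lemma}

\begin{proof}
The construction is computable in $\zero'$. Let $(\cM_e)_{e\in\omega}$ list all
structures on $\omega$ in the above language whose relations are uniformly c.e.\
in $\zero'$, with finitely many facts enumerated by each stage. Let $u^e_\rho$ be
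the first element, if any, which is seen to satisfy both $F_\rho$ and $L_0$ in
$\cM_e$.

At stage $s$ we visit the node $\varnothing$. Each visited node $\xi$ of length
less than $s$ chooses an outcome $o$, and we next visit
$\xi\cat\langle o\rangle$. If $\rho$ has been visited $v$ times so far, its
\emph{current count} is $\max(0,v-\code{\rho})$. We let $n(\rho)$ be the supremum
of its counts.

A node $\xi$ of length $e$ chooses its outcome as follows. Let $k$ be the number
of times it has previously chosen $\mathsf{w}$, and put
$\eta_k=\xi\cat\langle(k,\infty)\rangle$. Let $i$ be the number of previous visits
to $\eta_k$. The node $\xi$ \emph{inspects} those $\rho\supseteq\eta_k$ with
$\code{\rho}\leq i$. It asks whether, for every inspected $\rho$, the enumeration
of $\cM_e$ so far shows that
\begin{itemize}
\item $u^e_\rho$ and $u^e_{\rho^*}$ are defined,
\item $u^e_\rho$ has the label $m+1$, where $m$ is the current count of $\rho$, and
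\item either $Q$ or $\overline{Q}$ holds of $(u^e_{\rho^*},u^e_\rho)$.
\end{itemize}
If not, the outcome is $(k,i)$. If so, the outcome is $\mathsf{w}$ when
$\overline{Q}(u^e_{\rho^*},u^e_\rho)$ has been seen for some inspected $\rho$, and
$(k,\infty)$ otherwise.

Condition \eqref{s:approx} is immediate. A node is live just when it is visited
infinitely often. A live node chooses exactly one outcome infinitely often: this
is $\mathsf{w}$ if $k$ is unbounded, $(k,\infty)$ if $k$ settles and $i$ does not,
and $(k,i)$ if both settle. This gives \eqref{s:path}.

For \eqref{s:copy}, suppose $\pi\colon\cS_n\to\cM_e$ is an isomorphism, and let
$\xi$ be the live node of length $e$. Every $u_\rho=u^e_\rho$ is defined, since
$0_\rho$ has the label $0$. Write $u_\rho=\pi(\rho,a_\rho)$. We first claim that
for every $k$,
\begin{equation}\label{eq:frozen}
\text{if $\rho\supseteq\eta_k$ is frozen, then $u_\rho$ has the label $n(\rho)$,
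and so $u_\rho=\pi(0_\rho)$.}
\end{equation}
If $n(\rho)=0$ this holds by the choice of $u_\rho$. Otherwise consider the stage
at which the count of $\rho$ rose from $n(\rho)-1$ to $n(\rho)$. Before that stage
$\rho$, and therefore $\eta_k$, had been visited at least $\code{\rho}$ times. So
$\xi$ inspected $\rho$ at that stage and saw the label $n(\rho)$ on $u_\rho$.

Next we show that $\xi$ chooses $\mathsf{w}$ only finitely often. Suppose it does
so with parameter $k$, on account of $\rho\supseteq\eta_k$. Then $\eta_k$ is never
visited again, so all its extensions are frozen and $u_\rho=\pi(0_\rho)$. Since
$Q(u_{\rho^*},u_\rho)$ fails, we have $\rho\in a_{\rho^*}$. In particular
$a_{\rho^*}\neq\emptyset$, so by \eqref{eq:frozen} the node $\rho^*$ does not
extend $\eta_k$. Hence $\rho^*\subseteq\xi$, and $\rho$ belongs to the finite set
$\bigcup_{\mu\subseteq\xi}a_\mu$. Different values of $k$ give different nodes
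$\rho$, so $k$ settles.

Let $k$ be the final value and suppose $\eta_k$ is frozen. Then the set of
inspected nodes and their counts eventually stop changing. By \eqref{eq:frozen}
each inspected $u_\rho$ is $\pi(0_\rho)$, which has the label $n(\rho)+1$. So
$\xi$ eventually sees everything it is waiting for and chooses $\mathsf{w}$ or
$(k,\infty)$ once more, a contradiction.

Thus $\eta=\eta_k$ is live. Every $\rho\supseteq\eta$ is inspected at some stage
where $\xi$ chooses $(k,\infty)$, which gives (a). Condition (b) is
\eqref{eq:frozen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $\cS=\cS_n$ for a suitable $n$. Write $(\cS,c)$ for the expansion of $\cS$ by
a unary relation holding only of $c$, and let $\cB=\cH(\cS,0_\varnothing)$.

Suppose $\xx\in\DecSpec(\cB)$ and $T_j$ has a path. By Lemma~\ref{lem:orbit},
$(\cS,c_{\{j\}})$ is a $\Sigma^0_2$ presentation of $(\cS,0_\varnothing)$. By
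Lemma~\ref{lem:hide}, $\xx$ computes an automorphism of $\cS$ sending
$0_\varnothing$ to $c_{\{j\}}$, and so it computes a path through $T_j$. The tree
we added to the sequence shows that $\xx\geq\zero'''$.

Now suppose $\xx\geq\zero'''$ computes a path through each $T_j$ that has one. By
Lemma~\ref{lem:cat}, any $\Sigma^0_2$ presentation of $(\cS,0_\varnothing)$ is
$\xx$-computably isomorphic to $(\cS,c)$ for some $c$ in the orbit of
$0_\varnothing$. By Lemma~\ref{lem:orbit}, $c=c_J$ where each $T_j$ with $j\in J$
has a path, and so $\xx$ computes an isomorphism from $(\cS,0_\varnothing)$ onto
$(\cS,c)$. Lemma~\ref{lem:hide} gives $\xx\in\DecSpec(\cB)$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Regard the partial computable function $\varphi_j$ as a candidate for the atomic
diagram of a structure on $\omega$. Read a function as a sequence of triples
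$\langle G(m),G'(m),t_m\rangle$. Consider the following condition on it: for every
$m$ the computation $\varphi_j(m)$ halts in exactly $t_m$ steps, the maps $G$ and
$G'$ are mutually inverse, and $G$ carries the atomic diagram of $\cA$ to
$\varphi_j$. This condition is $\Pi^0_1$ uniformly in $j$, so it defines the paths
through a uniformly computable sequence of trees $T_j$.

The tree $T_j$ has a path just when $\varphi_j$ is the diagram of a copy of $\cA$.
In that case a degree computes a path if and only if it computes an isomorphism
from $\cA$ onto this copy. Now apply Theorem~\ref{thm:trees}.
\end{proof}

\begin{corollary}
A set of degrees contained in the cone above $\zero'''$ is a categoricity spectrum
if and only if it is a decidable categoricity spectrum.
\end{corollary}

\section{Degrees Below $\zero'$}

\subsection{Background}

Nurtazin \cite{Nur} proved that $\zero\in\DecSpec(\cB)$ if and only if some
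expansion $(\cB,\bar a)$ by finitely many constants is atomic and has a computable
set of complete formulas. The relationship between complete formulas and other
degrees in the spectrum was studied by Goncharov \cite{Gon} and by Goncharov,
Harizanov and Miller \cite{GHM}. We need to extract complete formulas from
something weaker than an isomorphism.

Fix a decidable structure $\cB$. If $\cM$ is a decidable copy of $\cB$, call a
string $\tau$ of length $m$ \emph{elementary} if $(\tau(0),\dots,\tau(m-1))$ has
the same type in $\cM$ as $(0,\dots,m-1)$ has in $\cB$. The strings which are not
elementary form a c.e.\ set.

\begin{definition}
A \emph{guide} for $\cM$ is a set of elementary strings which contains every
finite initial segment of some isomorphism from $\cB$ onto $\cM$.
\end{definition}

\subsection{Isomorphisms From Guides}

A guide may have many dead ends, so there is no evident way to read an isomorphism
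off an enumeration of it. The next proof instead uses a guide for one specially
built copy to deal with all the others.

\begin{lemma}\label{lem:guide}
Let $C$ be a low c.e.\ set. If every decidable copy of $\cB$ has a guide which is
c.e.\ in $C$, then $\deg C\in\DecSpec(\cB)$.
\end{lemma}

\begin{proof}
We build a decidable copy $\cM$ while strategies $R_i$ try to make some member of
$W_i^C$ nonelementary. Here $W_i^C$ is the $i$-th set of strings c.e.\ in $C$.
Some strategy must fail, and its failure will supply complete formulas.

\smallskip\noindent\emph{Conditions.}
The variable $y_c$ stands for the element $c$ of $\cM$. Let
$\theta_0,\theta_1,\dots$ list all formulas in these variables. A
\emph{condition} is a pair $(\delta,h)$, where $h$ is a string of elements of
$\cB$ and $\delta(y_0,\dots,y_{|h|-1})$ is a formula which is true of $h$ and
implies that its variables are distinct. Let $k_i(h)$ be the least $k$, if there
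is one, such that
\[
i\leq k\leq|h|\quad\text{and}\quad\{0,\dots,i-1\}\subseteq\rng(h\res k).
\]
If $i\leq j$ and $k_j(h)$ is defined, then $k_i(h)$ is defined and
$k_i(h)\leq k_j(h)$.

Let $\tau$ be an injective string of length $m$ with entries below $|h|$. We write
$\delta[\tau](x_0,\dots,x_{m-1})$ for the formula obtained from $\delta$ by
renaming each $y_{\tau(l)}$ as $x_l$ and existentially quantifying the other free
variables. Its realizations in $\cB$ are the strings $g\circ\tau$ for which $g$
has length $|h|$ and satisfies $\delta$.

\smallskip\noindent\emph{Guessing.}
Fix a computable enumeration $(C_s)$ of $C$. We shall enumerate sets $V_i$ of
binary strings. As $C$ is low, $\zero'$ can decide whether a given c.e.\ set
contains a string $\gamma\prec C$. By the limit lemma and the recursion theorem,
we may use in the construction a computable $\{0,1\}$-valued function $q(i,t)$
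whose limit in $t$ exists, and equals $1$ if and only if $V_i$ contains such a
string.

An \emph{axiom} for $R_i$ at stage $s+1$ is a pair $(\tau,\gamma)$ with code at
most $s$ such that $\gamma\prec C_s$ and $\tau\in W_{i,s}^{\gamma}$. It is
\emph{correct} if $\gamma\prec C$. Since $C$ is c.e., a correct axiom remains an
axiom at all later stages. Say that $R_i$ is \emph{resting} at stage $s+1$ if it
has previously acted through an axiom $(\tau,\gamma)$ with $\gamma\prec C_s$.

\smallskip\noindent\emph{Construction.}
Start with the trivial condition $(\delta_0,h_0)$, where $h_0=\varnothing$. At
stage $s+1$ write $(\delta,h)=(\delta_s,h_s)$, and let $r$ be the number of
earlier stages at which the default proposal was adopted. The \emph{default
proposal} is a condition $(\delta',h')$ such that $h'$ properly extends $h$, the
number $k_r(h')$ is defined, and $\delta'$ has as conjuncts $\delta$ and one of
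$\theta_r,\neg\theta_r$.

We hold a \emph{review}, passing the proposal to $R_r,R_{r-1},\dots,R_0$ in that
order. The strategy $R_i$ takes part only if it is not resting and $k=k_i(h)$ is
defined. It \emph{objects} to the proposal $(\delta',h')$ which reaches it if there
are an axiom $(\tau,\gamma)$ for $R_i$, not yet discarded at this stage, and a
string $g$ of length $|h|$ such that
\begin{enumerate}
\item[(i)] $\tau$ is injective and
$\{0,\dots,k-1\}\subseteq\rng\tau\subseteq\{0,\dots,|h|-1\}$;
\item[(ii)] $g$ satisfies $\delta$ and $g\res k=h\res k$;
\item[(iii)] $g\circ\tau$ does not satisfy $\delta'[\tau]$.
\end{enumerate}
Whether it objects is decidable, because $\cB$ is. If it does, it picks the least
such data. With $m=|\tau|$ and
$\psi=\delta'[\tau](y_{\tau(0)},\dots,y_{\tau(m-1)})$, it replaces the proposal by
\[
\begin{cases}
(\delta\wedge\neg\psi,\ g)&\text{if }\cB\models\delta'[\tau](0,\dots,m-1),\\
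(\delta\wedge\psi,\ h'\res|h|)&\text{otherwise.}
\end{cases}
\]
In either case this is a condition whose formula prevents $\tau$ from being
elementary. By induction along the review, its string agrees with $h$ below
$k_i(h)$.

If no strategy objects, we adopt the default proposal as
$(\delta_{s+1},h_{s+1})$. Otherwise let $R_i$ be the last strategy to object, and
let $(\tau,\gamma)$ be its axiom. Enumerate $\gamma$ into $V_i$, and find the least
$t\geq s$ such that $\gamma\not\prec C_t$ or $q(i,t)=1$. There is such a $t$ by the
choice of $q$. If $\gamma\not\prec C_t$, the axiom is incorrect; we discard it and
hold a new review, starting again from the default proposal. Otherwise we adopt
the proposal of $R_i$ and say that $R_i$ \emph{acts through} $(\tau,\gamma)$. Only
finitely many axioms are involved, so the stage ends.

\smallskip\noindent\emph{The copy.}
Each $R_i$ acts only finitely often. Indeed, if some $\gamma\prec C$ enters $V_i$,
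then $R_i$ acts at that stage through a correct axiom and rests forever after. If
none does, then $q(i,t)=0$ for all large $t$. Since only strategies with $i\leq r$
can act, it follows that the default is adopted infinitely often.

Fix $i$. After the strategies $R_j$ with $j<i$ have stopped acting, some default
makes $k_i(h_s)$ defined, and from then on $h_s\res k_i(h_s)$ never changes. Hence
the strings $h_s$ converge pointwise to a bijection $H$ of $\omega$. Let $\cM$ be
the structure which makes $H\colon\cM\to\cB$ an isomorphism. Each $h_t$ with
$t\geq s$ satisfies $\delta_s$, so $\cM$ satisfies every $\delta_s$ when $y_c$ is
read as $c$. These formulas decide every $\theta_r$, so $\cM$ is decidable.

\smallskip\noindent\emph{Complete formulas.}
By hypothesis some $W_i^C$ is a guide for $\cM$. Let $G\colon\cB\to\cM$ be an
isomorphism whose initial segments it contains. Since all members of $W_i^C$ are
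elementary, $R_i$ never acts through a correct axiom. So there is an $s_0$ such
that from stage $s_0$ on: no $R_j$ with $j\leq i$ acts, $R_i$ is not resting,
$r\geq i$, and $k_i(h_s)$ has a constant value $k$ with $h_s\res k=H\res k$.

Let $a_c=G^{-1}(c)$ for $c<k$, let $\bar a=(a_0,\dots,a_{k-1})$, and choose $m_0$
larger than all entries of $\bar a$. Given $m\geq m_0$, use $C$ to find an
$s\geq s_0$ and a correct axiom $(\tau,\gamma)$ for $R_i$ at stage $s+1$ such that
\[
|\tau|=m,\qquad\tau(a_c)=c\text{ for }c<k,\qquad
\rng\tau\subseteq\{0,\dots,|h_s|-1\}.
\]
The search ends, since $G\res m$ eventually qualifies. Put
$\chi_m=\delta_s[\tau]$. As $\tau$ is elementary,
$\cB\models\chi_m(0,\dots,m-1)$.

Suppose a string $p$ satisfies $\chi_m$ in $\cB$ and $p(a_c)=H(c)$ for $c<k$. We
claim that $p$ satisfies $\delta_t[\tau]$ for all $t\geq s$. If this holds for
$t$, then $p=g\circ\tau$ for some $g$ satisfying $\delta_t$, and
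$g\res k=H\res k=h_t\res k$. In the last review of stage $t+1$ no $R_j$ with
$j\leq i$ objects, since otherwise one of them would act. So the proposal which
reaches $R_i$ in that review is $(\delta_{t+1},h_{t+1})$. The correct axiom
$(\tau,\gamma)$ has not been discarded, and (i) and (ii) hold. Thus (iii) fails,
which proves the claim.

If $\cB\models\phi(0,\dots,m-1)$, then $\phi$ is true of $\tau$ in $\cM$, and so
$\phi(y_{\tau(0)},\dots,y_{\tau(m-1)})$ is a conjunct of $\delta_t$ for large $t$.
By the claim $p$ satisfies $\phi$. In other words, the formula
\[
\forall x_0\cdots x_{m-1}\Bigl(\chi_m(\bar x)\wedge\bigwedge_{c<k}x_{a_c}=z_c\
\to\ \phi(\bar x)\Bigr)
\]
is true in $\cB$ of $\bar z=H\res k$. The automorphism $H\circ G$ sends $\bar a$
to $H\res k$, so it is also true of $\bar z=\bar a$. Therefore
$\chi_m(\bar x)\wedge\bigwedge_{c<k}x_{a_c}=a_c$ isolates the type of
$(0,\dots,m-1)$ over $\bar a$. In particular $(\cB,\bar a)$ is atomic.

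\smallskip\noindent\emph{Isomorphisms.}
Let $\cN$ be any decidable copy of $\cB$, and fix $\bar b$ with
$(\cB,\bar a)\cong(\cN,\bar b)$. Call a string $p$ of length $m\geq m_0$
\emph{good} if $p(a_c)=b_c$ for $c<k$ and $\cN\models\chi_m(p)$. The set of good
strings is computable in $C$. By the previous paragraph, the good strings are
exactly the strings of length at least $m_0$ which are elementary for $\cN$ and
send $\bar a$ to $\bar b$.

A finite elementary map between countable atomic models extends to an
isomorphism. So every good string has a good proper extension with any prescribed
element of $\cN$ in its range. Searching for such extensions in turn, $C$ computes
an isomorphism from $\cB$ onto $\cN$.
\end{proof}

This already answers the first question in Problem~\ref{prob}.

\begin{corollary}\label{cor:generic}
Let $C$ be a low c.e.\ set and let $X$ be $1$-generic relative to $C$. Every
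decidable categoricity spectrum containing $\deg(C\oplus X)$ contains $\deg C$. In
particular, no nonzero degree computed by a $1$-generic set is a degree of
decidable categoricity.
\end{corollary}

\begin{proof}
Suppose $\Phi^{C\oplus X}$ is an isomorphism from $\cB$ onto a decidable copy
$\cM$. The strings $\gamma$ for which $\Phi^{C\oplus\gamma}$ extends a
nonelementary string form a set c.e.\ in $C$, and $X$ does not meet this set. So
some $\gamma_0\prec X$ has no extension in it. The strings extended by
$\Phi^{C\oplus\gamma}$ for some $\gamma\supseteq\gamma_0$ then form a guide which
is c.e.\ in $C$. Apply Lemma~\ref{lem:guide}. For the last sentence take
$C=\emptyset$.
\end{proof}

Since $C$ is low we may take $X\leq_T\emptyset'$, and then $\deg(C\oplus X)$ is a
degree of categoricity by \cite{CN}. So there are counterexamples above every low
c.e.\ degree.

\subsection{A d.c.e.\ Counterexample}

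A noncomputable d.c.e.\ set computes a noncomputable c.e.\ set, which a
$1$-generic set cannot do. We therefore build a set which is generic only with
respect to its own past configurations.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We construct finite sets $D_s$, starting from $D_0=\emptyset$. At each stage we do
nothing, add a number which has never been added before, or pass to a subset. So
a number which leaves never returns, and $D=\lim_s D_s$ is d.c.e. Put
\[
C=\{t:D_t\not\subseteq D\},\qquad C_s=\{t\leq s:D_t\not\subseteq D_s\}.
\]
The sets $C_s$ increase to $C$, so $C$ is c.e. Clearly $C\leq_T D$.

Let $U_e$ be the $e$-th c.e.\ set of binary strings. The strategies, in order of
priority, are $N_0,P_0,N_1,P_1,\dots$. Each has a \emph{starting stage} $b$,
initially $0$. It is reset to $s+1$ whenever a strategy of higher priority acts at
stage $s+1$. A strategy which has not yet acted with its current starting stage
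$b$ requires attention at stage $s+1$ in the following cases.
\begin{itemize}
\item $N_e$ requires attention if there are $t$ and $\gamma\in U_{e,s}$ with
$b\leq t\leq s$, $D_t\subseteq D_s$, $|\gamma|\leq s$ and $\gamma\prec D_t$. It
acts by setting $D_{s+1}=D_t$ for the least such $t$.
\item $P_e$ has the witness $x=\langle e,b\rangle$, where the pairing function
satisfies $\langle e,b\rangle\geq b$. It requires attention if
$\Phi_{e,s}^{C_s}(x)=0$ with use at most $s$. It acts by setting
$D_{s+1}=D_s\cup\{x\}$.
\end{itemize}
At stage $s+1$, among the first $s$ strategies, the one of highest priority which
requires attention acts. If there is none, $D_{s+1}=D_s$.

By induction every strategy acts finitely often and has a final starting stage.
The final starting stages are unbounded, since $N_e$ acts whenever
$\varnothing\in U_e$. If $b$ is a final starting stage, then
\begin{equation}\label{eq:stable}
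D_b\subseteq D\quad\text{and}\quad D\res b=D_b\res b.
\end{equation}
To see this, note that every strategy which acts after stage $b$ has starting
stage at least $b$. It therefore either adds a number $x\geq b$ or restores some
$D_t$ with $t\geq b$. By induction, every $D_s$ with $s\geq b$ includes $D_b$ and
agrees with it below $b$.

\smallskip\noindent\emph{$D$ is not computable in $C$.}
Let $x$ be the final witness of $P_e$. If $P_e$ never acts with this witness, then
$x\notin D$ and $\Phi_e^C(x)$ does not converge to $0$. Suppose it acts at stage
$s+1$. Then $s+1$ is the final starting stage of the next strategy, so
$D_s\cup\{x\}\subseteq D$ by \eqref{eq:stable}. It follows that $C$ agrees with
$C_s$ up to $s$. Thus $\Phi_e^C(x)=0$ while $x\in D$.

\smallskip\noindent\emph{$D$ is low.}
Suppose $N_e$ acts at stage $s+1$ with its final starting stage, on account of
$\gamma$. Then $\gamma\prec D$, by \eqref{eq:stable} applied to $s+1$. Conversely,
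if some $\gamma\prec D$ lies in $U_e$, then $t=s$ is available to $N_e$ for all
large $s$, so $N_e$ acts with its final starting stage. Now $\zero'$ can
successively compute the final starting stages and decide whether each strategy
acts with its own. Hence $\zero'$ decides whether $D$ meets $U_e$, and
$D'\leq_T\emptyset'$. In particular $C$ is low.

\smallskip\noindent\emph{Guides.}
Suppose $\deg D\in\DecSpec(\cB)$. Let $\cM$ be a decidable copy of $\cB$ and let
$\Phi^D$ be an isomorphism from $\cB$ onto $\cM$. Let $U_e$ be the set of $\gamma$
for which $\Phi^\gamma$ extends a nonelementary string, and let $b$ be the final
starting stage of $N_e$. As $D$ does not meet $U_e$, the strategy $N_e$ never acts
with starting stage $b$. If $t\geq b$ and $t\notin C$, then $D_t\subseteq D_s$ for
all $s\geq t$, and so $D_t$ cannot meet $U_e$. Therefore
\[
E=\{\tau:\tau\subseteq\Phi^{D_t}\text{ for some }t\geq b\text{ with }t\notin C\}
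\]
consists of elementary strings, and it is c.e.\ in $C$.

Given $m$, take a final starting stage $t\geq b$ larger than the use of
$\Phi^D\res m$. By \eqref{eq:stable} we have $t\notin C$ and
$\Phi^D\res m\subseteq\Phi^{D_t}$. So $E$ is a guide for $\cM$.
Lemma~\ref{lem:guide} now gives $\deg C\in\DecSpec(\cB)$.
\end{proof}

Our arguments leave two refinements of Problem~\ref{prob} undecided. By
Corollary~\ref{cor:answer}, the least $\alpha$ for which the conjecture holds is
$1$, $2$ or $3$, and we do not know which. We also have not classified the
d.c.e.\ degrees of decidable categoricity. They include the c.e.\ degrees
\cite{Gon} and omit the degree just constructed.

\begin{question}
Is every degree of categoricity above $\zero'$ a degree of decidable categoricity?
Is there a degree of decidable categoricity below $\zero'$ which is not c.e.?
\end{question}

\appendix

\section{Defining $\cH(\cS)$}

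\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Adding unary relations which hold everywhere affects neither the presentations of
$\cS$ nor the isomorphisms between them. So we may assume that the language of
$\cS$ is infinite and contains a unary relation $U$ true of every element. All
arities are taken to be positive.

The new language has a unary predicate $V$. For each relation $R$ of $\cS$, of
arity $r$, it also has a unary predicate $Z_R$, unary functions $p_{R,i}$ for
$i<r$, and $r$-ary functions $c_{R,m}$ for $m\in\omega$. Let $\Gamma$ be the
following computable set of axioms.
\begin{itemize}
\item $V$ is infinite, and the predicates $V$ and $Z_R$ are pairwise disjoint.
\item $p_{R,i}$ maps $Z_R$ into $V$ and is the identity outside $Z_R$.
\item For $\bar a\in V^r$, the elements $c_{R,m}(\bar a)$ with $m\in\omega$ are
distinct members of $Z_R$, and $p_{R,i}(c_{R,m}(\bar a))=a_i$. For every other
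tuple $\bar a$ we have $c_{R,m}(\bar a)=a_0$.
\end{itemize}
For $\bar a\in V^r$, the \emph{fibre} over $(R,\bar a)$ is the set of $z\in Z_R$
with $p_{R,i}(z)=a_i$ for all $i<r$. We say that $c_{R,m}(\bar a)$ has
\emph{colour} $m$, and that any remaining elements of the fibre are
\emph{uncoloured}.

In an $\omega$-saturated model of $\Gamma$, every fibre has infinitely many
uncoloured elements, and infinitely many elements satisfy none of the predicates.
A finitely generated substructure consists of a finite set $V_0\subseteq V$, all
coloured elements over $V_0$, finitely many uncoloured elements over $V_0$, and
finitely many elements satisfying no predicate. An isomorphism between such
substructures of two $\omega$-saturated models, including the empty map, can be
extended to any further element. We first match the new members of $V$ that are
needed, together with the coloured elements over them. If the element is still
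unmatched, we send it to an unused element of the same kind. Hence $\Gamma$ is
complete and eliminates quantifiers. The elimination is effective because
$\Gamma$ is computable, so every computable model of $\Gamma$ is decidable.

Let $\cH(\cS)$ be the model of $\Gamma$ in which $V$ is the domain of $\cS$, every
other element lies in a fibre, and the fibre over $(R,\bar a)$ has exactly one
uncoloured element if $\cS\models R(\bar a)$ and none otherwise.

Every $\Sigma^0_2$ presentation $\cM$ of $\cS$ yields a decidable copy of
$\cH(\cS)$. Choose uniformly c.e.\ sets $W_{R,\bar a}$ which are finite just when
$\cM\models R(\bar a)$. Take $V$ to be the domain of $\cM$, and give each fibre
elements $z_0,z_1,\dots$. At step $m$, assign the colour $m$ to the first element
of the fibre not yet coloured if a number enters $W_{R,\bar a}$ at that step, and
to the second such element otherwise. If $W_{R,\bar a}$ is infinite, every element
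gets a colour. If it is finite, exactly one does not. The resulting copy is
computable, and so decidable. An isomorphism between two copies built in this way
restricts on $V$ to an isomorphism between the two presentations. So every degree
in $\DecSpec(\cH(\cS))$ computes isomorphisms between all $\Sigma^0_2$
presentations of $\cS$.

Every such degree also computes $\emptyset'$. Build two copies from the same
presentation. In the first let every $W_{U,a}$ be empty. In the second let
$W_{U,a}$ be $\{0\}$ if $a\in\emptyset'$ and empty otherwise. Write $z^a_0$ for the
first element of the fibre over $(U,a)$. In the first copy it is always
uncoloured, and in the second it is uncoloured just when $a\notin\emptyset'$. So
for any isomorphism $G$ from the first copy onto the second,
\[
a\notin\emptyset'\iff G\bigl(z_0^{G^{-1}(a)}\bigr)=z_0^a.
\]

Finally, suppose $\xx\geq\zero'$ computes isomorphisms between all $\Sigma^0_2$
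presentations of $\cS$. In a decidable copy of $\cH(\cS)$ the set $V$ is
computable, and the existence of an uncoloured element over $(R,\bar a)$ is
uniformly $\Sigma^0_2$. So two decidable copies give two $\Sigma^0_2$
presentations of $\cS$, and $\xx$ computes an isomorphism between these. Its
unique extension to the fibres is computable from $\xx$, because $\zero'$ can
decide whether an element has a colour and can find the uncoloured element in a
fibre which has one. Thus $\xx\in\DecSpec(\cH(\cS))$.
\end{proof}

\end{document}
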